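\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Large Robin-Neumann gaps for planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick and Wigman showed that the gaps between the Robin and Neumann eigenvalues of the hemisphere are unbounded, of maximal order $\lambda^{1/4}$, and left open whether a planar domain can have unbounded gaps. We construct a planar domain with $C^1$ boundary whose gaps exceed $\lambda^{1/2-\varepsilon}$ infinitely often, for every $\varepsilon>0$. The exponent $1/2$ is the largest possible for a Lipschitz domain. We also prove that the gaps are unbounded for a generic smooth, strictly convex planar domain. Each result answers a question of Rudnick, Wigman and Yesha.
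\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Robin problem}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain with outer unit normal $\nn$. For a constant $\sigma\ge0$, write $\lambda_0(\sigma)\le\lambda_1(\sigma)\le\dots$ for the eigenvalues of
\[
\Delta u+\lambda u=0\ \text{ in }\Omega,\qquad \partial_\nn u+\sigma u=0\ \text{ on }\partial\Omega .
\]
The value $\sigma=0$ gives the Neumann problem. We ask how large the Robin-Neumann (RN) gaps
\[
d_n(\sigma):=\lambda_n(\sigma)-\lambda_n(0)
\]
can be. On average they are bounded. Their mean value is $2\sigma\length(\partial\Omega)/\area(\Omega)$, by Rudnick, Wigman and Yesha \cite{RWY} for piecewise smooth domains and by Frank and Larson \cite{FL} for Lipschitz domains. The individual gaps are bounded for rectangles \cite{RWY} and for the equilateral triangle \cite{RWtri}.

On the hemisphere, Rudnick and Wigman \cite[Theorem 1.3]{RW} proved for the desymmetrized spectrum that $d_n(\sigma)\ll\lambda_n(0)^{1/4}\sigma$, and that this order is attained along a subsequence. Pushnitski and Wigman \cite{PW} extended the upper bound to variable $\sigma$. The large gaps there come from the high multiplicities of the spherical harmonics. Whether a planar domain can have unbounded gaps was left open in \cite{RW} and posed as a question in \cite[\S1.3]{RWY}. We know of no example found since.

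\subsection{RN gaps}
Our first result determines the optimal growth exponent for planar Lipschitz domains. It is twice that of the hemisphere.

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}[(a)]
\item For every bounded Lipschitz domain $\Omega\subset\R^2$ there is $C>0$ such that for all $\sigma>0$ and $n\ge1$,
\[
d_n(\sigma)\le C\lambda_n(0)^{1/2}\cdot\sigma .
\]
\item There is a bounded, simply connected domain $\Omega\subset\R^2$, whose boundary is $C^1$, and $C^\infty$ away from one point, such that for every $\sigma>0$ and $\varepsilon>0$,
\[
d_n(\sigma)\ge\lambda_n(0)^{1/2-\varepsilon}\cdot\sigma\qquad\text{for infinitely many }n.
\]
\end{enumerate}
\end{thm}

Part (a) is a standard consequence of the trace inequality, and the new statement is (b). For smooth domains one has $d_n(\sigma)\ll\lambda_n(0)^{1/3}\sigma$ \cite{RWY}, and (b) shows that this bound does not extend to $C^1$ domains.

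The domain in (b) is finely corrugated. A periodic Neumann boundary guides surface waves, known as Rayleigh--Bloch waves (see \cite{BS}). Antonakakis, Craster, Guenneau and Skelton \cite{ACGS} showed, by formal asymptotics and numerics, that a slow variation of the geometry can localize them. We carry out such an expansion to all orders (\S\ref{sec:waves}), and place $\lambda^{1/2-o(1)}$ copies of the resulting trap side by side (\S\ref{sec:bounds}).

\subsection{Smooth convex domains}
Unbounded gaps do not require a rough boundary. Let $\KK$ be the space of bounded convex planar domains with $C^\infty$ boundary of positive curvature. By means of support functions we identify $\KK$ with the open set $\{p:\ p+p''>0\}$ in $C^\infty(S^1)$, so that it is a Baire space.

\begin{thm}\label{thm:generic}
There is a dense $G_\delta$ set of domains $\Omega\in\KK$ for which
\[
\limsup_{n\to\infty}d_n(\sigma)=\infty\qquad\text{for every }\sigma>0 .
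\]
\end{thm}

In particular there are such domains arbitrarily close to the disk. The proof gives no rate of growth, and it does not decide the case of the disk itself, where the gaps are expected to be unbounded \cite{RWY}.

To prove Theorem~\ref{thm:generic} we create a large cluster of Neumann eigenvalues, using billiard orbits which almost graze the boundary (\S\ref{sec:orbits}). We then enlarge the domain away from these orbits, so that the cluster stays in place. If the RN gaps were bounded, then every large eigenvalue would drift down at a definite rate, and Weyl's law would not supply enough eigenvalues to keep the cluster filled (\S\ref{sec:boundary}--\ref{sec:generic}). The idea of playing stationary quasimodes against the motion of the eigenvalues comes from Hassell's work on the stadium \cite{Hassell}.

\section{The Robin problem}

\subsection{Basics}
We write $\|\cdot\|$ and $\|\cdot\|_\partial$ for the $L^2$ norms on a domain and on its boundary. Eigenfunctions are taken to be real. The $\lambda_n(\tau)$ are the min-max values of the form
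\[
q_\tau(u,v)=\int_\Omega\nabla u\cdot\nabla v+\tau\int_{\partial\Omega}uv,\qquad u,v\in H^1(\Omega),
\]
so they increase with $\tau$. We use three facts about bounded Lipschitz domains. The first is the trace inequality
\begin{equation}\label{trace}
\|u\|_\partial^2\ll_\Omega\|u\|\,(\|u\|+\|\nabla u\|).
\end{equation}
The second is the variational formula \cite[Lemma 3.1]{RWY}
\begin{equation}\label{variational}
d_n(\sigma)=\int_0^\sigma\|u_{n,\tau}\|_\partial^2\,d\tau ,
\end{equation}
where $u_{n,\tau}$ is any eigenfunction for $\lambda_n(\tau)$ with $\|u_{n,\tau}\|=1$. The third is Weyl's law in the form
\begin{equation}\label{weyl}
\#\{n:\lambda_n(0)\le\lambda\}=\frac{\area(\Omega)}{4\pi}\lambda+O_{\Omega,\varepsilon}(\lambda^{1/2+\varepsilon}).
\end{equation}
Indeed, Netrusov and Safarov \cite{NS} prove that the remainder is $O(\lambda^{1/(2\alpha)})$ if the boundary is H\"older of order $\alpha\in(1/2,1)$.

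\subsection{Varying the domain}
For $\Omega\in\KK$, let $s$ be arc length on $\partial\Omega$, $\ee$ the unit tangent and $\kappa$ the curvature. We regard functions on $S^1$ as functions on $\partial\Omega$ through the Gauss map. If $\Omega$ has support function $p$ and $\rho\in C^\infty(S^1)$, let $\Omega_a$ be the domain with support function $p+a\rho$. Its boundary moves with normal velocity $\rho$.

As long as $\Omega_a\in\KK$, its eigenvalues $\lambda_n(a,\tau)$ are locally Lipschitz in $(a,\tau)$, and for fixed $\tau$ they lie on analytic branches \cite[Ch.~VII]{Kato}. Hadamard's formula (see \cite{BFK}) states that wherever $\lambda=\lambda_n(a,\tau)$ is differentiable in $a$, there is an eigenfunction $u$ with $\|u\|=1$ such that
\begin{equation}\label{hadamard}
-\partial_a\log\lambda=I(u):=\int_{\partial\Omega_a}\rho\Big(u^2-\frac{u_s^2}{\lambda}+\frac{\tau^2-\tau\kappa}{\lambda}u^2\Big)ds .
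\end{equation}

\section{Surface waves}\label{sec:waves}

\subsection{Flattening the boundary}
The substitution $y\mapsto y-\zeta(x)$ maps the domain $\{y>\zeta(x)\}$ onto the upper half-plane. It preserves area and turns $\partial_x$ into $D=\partial_x-\zeta'\partial_y$. Integration by parts gives
\[
\int_{y>0}(Du\,Dv+u_yv_y)=\ip{L_\zeta u}{v},
\]
where
\begin{equation}\label{Lzeta}
L_\zeta u:=\big(-D^2u-u_{yy},\ (\zeta'Du-u_y)|_{y=0}\big).
\end{equation}
Here a pair $F=(F_1,F_2)$ acts by $\ip Fv=\int_{y>0}F_1v+\int_{y=0}F_2v$, and a function $w$ is identified with the pair $(w,0)$.

\subsection{A periodic boundary}
Take $\zeta=A\cos2x$ with $A>0$ small. We consider the Neumann problem on real \emph{antiperiodic} functions, $u(x+\pi,y)=-u(x,y)$, with all integrals taken over one period. Write $L=L_\zeta$, $Q_A(u,v)=\ip{Lu}v$, and let $e=e(A)$ be the bottom of the spectrum. Put $Bw=(-2Dw,\zeta'w|_{y=0})$, so that
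\[
\ip{Bw}v=\ip w{Dv}-\ip{Dw}v
\]
is antisymmetric. Let $\mathcal W$ be the space of smooth antiperiodic functions on $\{y\ge0\}$ all of whose derivatives are square integrable over a period.

\begin{lem}\label{lem:cell}
There are arbitrarily small $A>0$ with the following properties.
\begin{enumerate}[(a)]
\item The number $e(A)\in(1/2,1)$ is a simple isolated eigenvalue, and $e'(A)<0$. Its normalized eigenfunction $\phi\in\mathcal W$ is not identically zero on the boundary.
\item The equation $(L-e)\psi=B\phi$ has a solution $\psi\in\mathcal W$, and
\[
m:=\ip{B\phi}\psi-1>0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) We first work in the unflattened domain. A Neumann cut along $y=2A$ shows that the spectrum below $1$ is discrete. The problem splits according to parity in $x$. An even antiperiodic function vanishes at $x=\pi/2$. Every horizontal section of the half cell $\{0<x<\pi/2,\ y>A\cos2x\}$ is an interval of length at most $\pi/2$ ending at $x=\pi/2$, so $\|u_x\|\ge\|u\|$ for such functions.

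For odd functions we get the problem on the half cell with a Dirichlet condition at $x=0$ and Neumann conditions elsewhere. For $u=e^{-\gamma y}\sin x$ we have, as $\gamma\to0^+$,
\[
\|\nabla u\|^2-\|u\|^2=\int_0^\pi(\cos2x+\gamma^2\sin^2x)\frac{e^{-2\gamma A\cos2x}}{2\gamma}\,dx\longrightarrow-\frac{\pi A}2 .
\]
Thus $e(A)<1$. It is the lowest eigenvalue of a mixed problem on a connected domain, hence simple. If $\phi$ vanished on the boundary, then all its Cauchy data would vanish, and $\phi$ would be zero.

Now flatten the boundary. We have $Q_A(u,u)=(1+O(A))Q_0(u,u)$ and $Q_0(u,u)\ge\|u\|^2$, so $e(A)=1+O(A)$. Being a simple isolated eigenvalue, $e(A)$ is analytic for $A>0$. Since $e(A)<1=e(0^+)$, there are arbitrarily small $A$ with $e'(A)<0$.

(b) Let $F=(F_1,F_2)$, with $F_1\in\mathcal W$ and $F_2$ smooth and antiperiodic. By (a) and elliptic regularity,
\begin{equation}\label{fredholm}
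(L-e)w=F\text{ has a solution }w\in\mathcal W\iff\ip F\phi=0 .
\end{equation}
This applies to $F=B\phi$, by antisymmetry. Expand $\phi=\sum\phi_k(y)\sin kx$, the sum being over odd $k\ge1$. Then
\[
\frac\pi2\sum_k\int_0^\infty\big((k^2-1)\phi_k^2+\phi_k'^2\big)dy=Q_0(\phi,\phi)-1=O(A).
\]
Hence $\phi=\phi_1\sin x+O(\sqrt A)$ in $H^1$, and $\int\phi_1'^2=O(A)$. For $w=\phi_1(y)\cos x$ it follows that
\[
\ip{B\phi}w=-2+O(\sqrt A),\qquad\ip{(L-e)w}w=O(A).
\]
The Cauchy-Schwarz inequality for the non-negative form of $L-e$ gives
\[
\ip{B\phi}w^2\le\ip{B\phi}\psi\,\ip{(L-e)w}w .
\]
So $\ip{B\phi}\psi\gg1/A$, which exceeds $1$ for small $A$.
\end{proof}

\subsection{Trapping the wave}

\begin{prop}\label{prop:trap}
Let $A$ be as in Lemma~\ref{lem:cell} and let $J\ge4$. There is $M=M(A,J)$ such that for all small $\delta>0$ we can find $E\in(1/2,1)$, a function $\zeta\in C_c^\infty(-\delta^{-2},\delta^{-2})$ with $|\zeta|,|\zeta'|\le3A$, and a smooth real function $u$ on
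\[
\mathcal B=\{|x|<\delta^{-2},\ \zeta(x)<y<\delta^{-J}\},
\]
vanishing near the top and the two vertical sides of $\mathcal B$, such that
\[
\|u\|=1,\qquad\|u\|_{H^1}\le M,\qquad\|u\|_\partial^2\ge1/M,
\]
and for all $v\in H^1(\mathcal B)$,
\[
\Big|\int_{\mathcal B}(\nabla u\cdot\nabla v-Euv)\Big|\le M\delta^J\|v\|_{H^1}.
\]
\end{prop}

\begin{proof}
We begin with the profile $\zeta=(A+\delta^2X^2)\cos2x$, where $X=\delta x$, and work in flattened coordinates. On functions $U(x,y,X)$, the derivative $\partial_x$ becomes $\partial_x+\delta\partial_X$, while
\[
\zeta'=-2(A+\delta^2X^2)\sin2x+2\delta^3X\cos2x .
\]
Therefore \eqref{Lzeta} becomes $\sum_{i=0}^6\delta^i\LL_i$, where the coefficients of $\LL_i$ are polynomial in $X$ and $\pi$-periodic in $x$, and
\[
\LL_0=L,\qquad\LL_1=B\partial_X,\qquad\LL_2=-\partial_X^2+X^2\,\partial_AL .
\]
Note that $\ip{(\partial_AL)\phi}\phi=e'(A)$.

We seek a formal eigenfunction $\sum_{j\ge0}\delta^jU_j$ with eigenvalue $e+\sum_{j\ge2}\delta^jE_j$, in the form
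\[
U_j=g_j(X)\phi-g_{j-1}'(X)\psi+V_j,\qquad g_{-1}=V_0=V_1=0 .
\]
The $g_j$ are to be Schwartz functions, and each $V_j$ a finite sum of products of a Schwartz function of $X$ with an element of $\mathcal W$. The equations of order $0$ and $1$ hold by the choice of $\phi$ and $\psi$. The equation of order $j\ge3$ reads
\begin{equation}\label{orderj}
(L-e)V_j=g_{j-2}''B\psi-(\LL_2-E_2)(g_{j-2}\phi)+E_jg_0\phi+F_j ,
\end{equation}
where $F_j$ is determined by $g_0,\dots,g_{j-3}$ and by the $V_i,E_i$ with $i<j$. The equation of order $2$ is the same without the last two terms.

By \eqref{fredholm}, we can solve for $V_j$ provided that the right side of \eqref{orderj} is orthogonal to $\phi$ for each $X$. Since $\ip{B\psi}\phi=-(m+1)$, these conditions are
\[
(\mathcal H+E_2)g_0=0,\qquad(\mathcal H+E_2)g_{j-2}=-E_jg_0-\ip{F_j}\phi\quad(j\ge3),
\]
where
\[
\mathcal H=-m\,\partial_X^2-e'(A)X^2 .
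\]
By Lemma~\ref{lem:cell}, $\mathcal H$ is a harmonic oscillator. Let $g_0$ be its Gaussian ground state and $-E_2$ its lowest eigenvalue. For $j\ge3$, choose $E_j$ so that $E_jg_0+\ip{F_j}\phi$ is orthogonal to $g_0$. There is then a Schwartz solution $g_{j-2}$, and the recursion continues.

Set $u=\sum_{j\le J}\delta^jU_j(x,y,\delta x)$ and $E=e+\sum_{2\le j\le J}\delta^jE_j$. If $g$ is a Schwartz function and $w\in\mathcal W$, then
\[
\int_{\R}\int_0^\infty g(\delta x)^2w(x,y)^2\,dy\,dx\sim\frac1{\pi\delta}\int_\R g^2\cdot\int_0^\pi\!\!\int_0^\infty w^2 ,
\]
and likewise on the line $y=0$. Hence the $L^2$ norm, the $H^1$ norm and the boundary norm of $u$ are all $\asymp\delta^{-1/2}$. In the same way, both components of $(L_\zeta-E)u$ have $L^2$ norm $O(\delta^{J+1/2})$.

It remains to cut off. Let $\chi\in C_c^\infty(-1/2,1/2)$ equal $1$ near $0$, and multiply $u$ by $\chi(\delta^{3/2}x)\chi(\delta^Jy)$. The three norms remain $\asymp\delta^{-1/2}$. The first factor causes errors $O(\delta^\infty)$, because of the rapid decay in $X$. The second has gradient $O(\delta^J)$, so it contributes $O(\delta^J\|u\|_{H^1}\|v\|_{H^1})$ to $\ip{(L_\zeta-E)u}v$. Finally multiply $\zeta$ by $\chi_1(\delta^{3/2}x)$, where $\chi_1\in C_c^\infty(-1,1)$ takes values in $[0,1]$ and equals $1$ on $[-1/2,1/2]$. This changes nothing on the support of $u$. As $\delta^2X^2\le\delta$ for $|x|\le\delta^{-3/2}$, the new profile satisfies $|\zeta|,|\zeta'|\le3A$. Undoing the flattening and normalizing $u$ proves the proposition.
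\end{proof}

\section{Bounds for the RN gaps: Proof of Theorem~\ref{thm:main}}\label{sec:bounds}

\subsection{The upper bound}
On the span of the first $n+1$ Neumann eigenfunctions we have $\|\nabla u\|^2\le\lambda_n(0)\|u\|^2$. By \eqref{trace} and the min-max principle, $d_n(\sigma)\ll_\Omega\sigma(1+\lambda_n(0)^{1/2})$. Since $\lambda_1(0)>0$, this proves part (a).

\subsection{The domain}
Choose amplitudes $A_J<1/10$, $J\ge4$, as in Lemma~\ref{lem:cell}, with $A_J\to0$. Apply Proposition~\ref{prop:trap} to $(A_J,J)$, with $\delta=\delta_J$ so small that $t_J:=\delta_J^{-J}$ satisfies
\[
\log t_J\ge M(A_J,J),\qquad t_J^{1/J}\ge2^{J+2}.
\]
Shrinking $\mathcal B$ by the factor $t_J$ gives a box of width $2t_J^{-1+2/J}$ whose top is at height $1$. We can therefore place
\[
K_J\ge t_J^{1-3/J}
\]
disjoint horizontal translates of this box over the interval $(2^{-J},2^{-J+1})$.

Let $Z:[-1,1]\to\R$ describe the lower sides of all these boxes, for all $J$, with $Z=0$ elsewhere. It is smooth away from $0$, and $|Z'|\le3A_J$ on the $J$-th interval, so $Z\in C^1$. Take a smooth bounded convex domain in the upper half-plane which contains $(-1,1)\times(0,2)$, and replace the segment $[-1,1]\times\{0\}$ of its boundary by the graph of $Z$. This is our domain $\Omega$.

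\subsection{The lower bound}
Fix $\sigma>0$ and let $J$ be large. Implied constants may depend on $\Omega$ and $\sigma$, but not on $J$. Write $t=t_J$ and $\Lambda=Et^2$, with $E$ given by Proposition~\ref{prop:trap}, and put
\[
\|w\|_t^2:=\|w\|^2+t^{-2}\|\nabla w\|^2 .
\]
By \eqref{trace}, $\|w\|_\partial^2\ll t\|w\|_t^2$. The translates of $t\,u(tx,ty)$ are $K_J$ orthonormal functions $v_k\in H^1(\Omega)$. Each $v=v_k$ satisfies $\|v\|_t\le\log t$ and $\|v\|_\partial^2\ge t/\log t$, and
\begin{equation}\label{quasi}
|q_\tau(v,w)-\Lambda\ip vw|\ll t\log t\,\|w\|_t,\qquad w\in H^1(\Omega),\quad0\le\tau\le\sigma .
\end{equation}
Indeed, for $\tau=0$ this is Proposition~\ref{prop:trap} after rescaling, and the boundary term is $\ll t\|v\|_t\|w\|_t$.

Let $W=t\log^2t$, and let $\Pi_\tau$ be the spectral projection of the Robin problem with parameter $\tau$ onto $[\Lambda-W,\Lambda+W]$. We claim that
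\begin{equation}\label{projected}
\|\Pi_\tau v\|_\partial^2\ge\frac t{4\log t},\qquad0\le\tau\le\sigma .
\end{equation}
Expand $v=\sum c_nu_{n,\tau}$ in an orthonormal basis of eigenfunctions, and put $\omega_n=1+\lambda_n(\tau)/t^2$. Since $\|\sum w_nu_{n,\tau}\|_t^2\le\sum\omega_nw_n^2$, duality and \eqref{quasi} give
\[
\sum_n\omega_n^{-1}(\lambda_n(\tau)-\Lambda)^2c_n^2\ll t^2\log^2t .
\]
If $|\lambda_n(\tau)-\Lambda|>W$ then $\omega_n\le3|\lambda_n(\tau)-\Lambda|/W$. Therefore
\[
\|v-\Pi_\tau v\|_t^2\le\sum_{|\lambda_n(\tau)-\Lambda|>W}\omega_nc_n^2\ll\frac{t^2\log^2t}{W^2}=\frac1{\log^2t}.
\]
Thus $\|v-\Pi_\tau v\|_\partial^2\ll t/\log^2t$, and \eqref{projected} follows from the triangle inequality.

Let $\mathcal N=\{n:|\lambda_n(0)-\Lambda|\le2W\}$. By part (a), $\mathcal N$ contains every $n$ such that $|\lambda_n(\tau)-\Lambda|\le W$ for some $\tau\in[0,\sigma]$. Estimating the Hilbert-Schmidt norm of $w\mapsto(\Pi_\tau w)|_{\partial\Omega}$ from above and below, we obtain
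\[
\sum_{n\in\mathcal N}\|u_{n,\tau}\|_\partial^2\ge\sum_{k=1}^{K_J}\|\Pi_\tau v_k\|_\partial^2\ge\frac{t^{2-3/J}}{4\log t}.
\]
Integrate over $\tau$ using \eqref{variational}. Since $\#\mathcal N\ll_\varepsilon t^{1+\varepsilon}$ by \eqref{weyl}, there is $n\in\mathcal N$ with
\[
d_n(\sigma)\gg_\varepsilon\frac{t^{1-3/J-\varepsilon}}{\log t}\cdot\sigma .
\]
For this $n$ we have $\lambda_n(0)^{1/2-\varepsilon}\asymp t^{1-2\varepsilon}$. Letting $J\to\infty$ proves part (b). \qed

\section{Periodic orbits and clusters}\label{sec:orbits}

\subsection{The billiard map}
Let $\Omega\in\KK$. A point $z=(s,\xi)\in\partial\Omega\times[-1,1]$ represents the ray which leaves $s$ at the angle $\theta=\arccos\xi$ to the tangent. We put $\eta(z)=\sin\theta$ and denote the billiard map by $\beta$. Suppose that the radius of curvature lies in $[R_1,R_2]$. By Blaschke's rolling theorem, at each boundary point $\Omega$ contains a tangent disk of radius $R_1$ and is contained in one of radius $R_2$. So a chord meeting the boundary at angle $\theta$ has length between $2R_1\sin\theta$ and $2R_2\sin\theta$, and
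\begin{equation}\label{angles}
\eta(\beta^{\pm1}z)\ge\frac{R_1}{R_2}\eta(z).
\end{equation}

Let $Y$ be a transversal Jacobi field along a trajectory. A flight of length $\ell$ and a reflection act on $(Y,Y')$ by the matrices
\[
\begin{pmatrix}1&\ell\\0&1\end{pmatrix},\qquad S(\kappa,\theta)=-\begin{pmatrix}1&0\\-2\kappa/\sin\theta&1\end{pmatrix}.
\]
Their product around a periodic orbit is its monodromy. By a \emph{stable polygon} we mean a periodic orbit which goes once around a convex polygon, and whose monodromy has eigenvalues $e^{\pm i\omega}$, with $\omega$ real and $e^{ik\omega}\ne1$ for $1\le k\le12$.

We use Lazutkin's normal form \cite{Laz} (see also \cite[\S5]{KZ}). For each $N$ there are coordinates $(x,y)\in\R/\Z\times[0,y_0)$ near $\{\theta=0\}=\{y=0\}$, related to $(s,\theta)$ by a smooth diffeomorphism, in which\footnote{The classical form is $(x+y+O(y^3),y+O(y^4))$. If the leading error terms are $f(x)y^N$ and $g(x)y^{N+1}$, then $g$ has mean zero because $\beta$ preserves area. The coordinates $(x+f_1(x)y^{N-1},\,y+g_1(x)y^N)$, with $g_1'=-g$ and $f_1'=g_1-f$, then raise $N$ by one.}
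\begin{equation}\label{lazutkin}
\beta(x,y)=(x+y,y)+O(y^N).
\end{equation}
Kaloshin and Zhang \cite{KZ} used this to show that domains with rational caustics are dense. We need a simpler statement of the same kind.

\begin{prop}\label{prop:orbits}
Let $K\ge1$ and $\delta>0$. A dense set of domains in $\KK$ have $K$ stable polygons with disjoint vertex sets, such that the set $P$ of all their vertices has the following property:
\begin{equation}\label{triples}
\text{if }\beta^{-1}z,\ z,\ \beta z\text{ are all based at points of }P,\text{ then }\eta(z)<\delta .
\end{equation}
\end{prop}

\begin{proof}
Fix $\Omega\in\KK$ and $l\ge2$. It suffices to find a smooth perturbation which is arbitrarily small in $C^l$. Take $N$ large in terms of $l$, and then a large integer $q$. We call a quantity \emph{negligible} if it is $O_{\Omega,N,K}(q^{C-N})$ with an absolute constant $C$.

For $y\asymp1/q$ and $j\le q$, \eqref{lazutkin} gives $\beta^j(x,y)=(x+jy,y)+O(q^{2-N})$. Also $\partial s/\partial x$ is bounded away from zero near $y=0$. Let $x=i/(Kq)$, with $0\le i<K$. By the intermediate value theorem there is $y=1/q+O(q^{1-N})$ such that the trajectory of $z_0=(x,y)$ goes once around $\Omega$ and returns to its base point after $q$ steps. The difference between $z_q=\beta^qz_0$ and $z_0$ is negligible. This gives $K$ loops whose $Kq$ vertices are at mutual distances $\gg1/q$, and all their angles are $\asymp1/q$.

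Consider one loop, and write $(s_j,\theta_j)$ for the position and angle of $\beta^jz_0$. Let $T$ be the product of the Jacobi matrices along the loop, omitting the reflection at the base point. In the coordinates $(x,y)$, the derivative $D\beta^q(z_0)$ differs negligibly from $\left(\begin{smallmatrix}1&q\\0&1\end{smallmatrix}\right)$. Moreover
\[
S(\kappa,\theta_q)T=G(z_q)\,D\beta^q(z_0)\,G(z_0)^{-1},
\]
where $G$ converts $(dx,dy)$ to $(Y,Y')$. The matrix $G$ is smooth up to $\theta=0$, and $|\det G|\asymp\sin\theta$. It follows that $\tr(S(\kappa,\theta_q)T)-2$ is negligible, and that
\[
|T_{12}|=\sin\theta_q\,|\partial s_q/\partial\theta_0|\asymp1 .
\]

Keep the base point fixed, and turn the tangent there by a negligible angle, so that the loop obeys the law of reflection with angle $\bar\theta=(\theta_0+\theta_q)/2$. This does not affect $T$. If $\bar\kappa$ is the new curvature at the base point, then the monodromy has trace
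\[
-\tr T+2\bar\kappa\,T_{12}/\sin\bar\theta .
\]
We can make this equal to $2-q^{-N}$ with $\bar\kappa-\kappa$ negligible. The loop is then a stable polygon, since $\omega$ is small and nonzero. To realize these changes, write the boundary locally as a graph, and add a quadratic polynomial with negligible coefficients, cut off on an interval of length $\asymp1/q$ containing no other vertex. The $C^l$ norm of the change is $O(q^{C+l-N})$, which tends to zero. We do this for each loop, and fix $q$ so large that also $\eta<\delta$ on all $K$ polygons.

Finally we move the vertices to general position in the plane. If the displacements are small, then a small local change of the boundary makes it pass through the new vertices, with normals bisecting the angles of the new polygons. The polygons remain stable. Suppose that $V_1,V,V_2\in P$ are consecutive reflection points of a trajectory, and let $V^\pm$ be the neighbours of $V$ in its polygon. Then
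\[
\arg(V_1-V)+\arg(V_2-V)\equiv\arg(V^--V)+\arg(V^+-V)\pmod{2\pi}.
\]
This is impossible if $V_1=V_2\in\{V^\pm\}$. If $V_1$ or $V_2$ is not one of $V^\pm$, then rotating that point about $V$ destroys the relation, so it holds only on a closed nowhere dense set of configurations. Outside finitely many such sets we must have $\{V_1,V_2\}=\{V^\pm\}$, which gives \eqref{triples}.
\end{proof}

\subsection{Quasimodes}
The next lemma is the classical Gaussian beam construction \cite{BB,Ralston}. We give the proof, as we need the Neumann condition and the dependence on parameters.

\begin{lem}\label{lem:beam}
Let $\gamma$ be a stable polygon of length $\ell$ in $\Omega\in\KK$, and fix a neighbourhood of $\gamma$. There are real numbers $\alpha_0,\alpha_1$ and $c_0>0$ such that for every large $t$ with
\begin{equation}\label{quantization}
t\ell+\alpha_0+\alpha_1/t\in2\pi\Z
\end{equation}
there is $v\in C^\infty(\overline\Omega)$, supported in that neighbourhood, with $\partial_\nn v=0$ and
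\[
\|v\|=1,\qquad\|(\Delta+t^2)v\|\ll t^{-1/2},\qquad|v|\ll t^{1/4}e^{-c_0t\dist(\cdot,\gamma)^2}.
\]
In a smooth family of pairs $(\Omega,\gamma)$, the numbers $\alpha_0,\alpha_1$ can be chosen continuously and the estimates are locally uniform.
\end{lem}

\begin{proof}
Near each side of $\gamma$, let $x$ be arc length along $\gamma$ and $y$ the signed distance to the side. To this side we attach a beam $e^{it\Phi}(f+g/t)$, where
\begin{gather*}
\nabla\Phi\cdot\nabla\Phi=1,\qquad2\nabla\Phi\cdot\nabla f+f\Delta\Phi=0,\\
2\nabla\Phi\cdot\nabla g+g\Delta\Phi=i\Delta f
\end{gather*}
as Taylor series in $y$. Write $\Phi=x+\frac12\Gamma y^2+\sum_{k\ge3}\Phi_ky^k$, $f=\sum f_ky^k$ and $g=\sum g_ky^k$. The equations become $\Gamma'+\Gamma^2=0$ and
\begin{gather*}
\Phi_k'+k\Gamma\Phi_k=\cdots,\qquad f_k'+(k+\tfrac12)\Gamma f_k=\cdots,\\
g_k'+(k+\tfrac12)\Gamma g_k=\cdots .
\end{gather*}
The dots involve only earlier coefficients, where $\Phi$ precedes $f$, and $f$ precedes $g$.

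At a vertex, the incoming beam ($-$) determines the outgoing beam ($+$) by the following identities of Taylor series along $\partial\Omega$:
\[
\Phi^+=\Phi^-,\qquad f^+=f^-,\qquad g^+=g^-+\frac{\partial_\nn(f^++f^-)}{i\,\partial_\nn\Phi^-}.
\]
Since $\partial_\nn\Phi^+=-\partial_\nn\Phi^-\ne0$, these cancel the terms of order $t$ and $1$ in the normal derivative of the sum of the two beams.

We now choose the initial data so that the beam reproduces itself after one circuit. The equation and the reflection rule for $\Gamma$ are satisfied by $\Gamma=Y'/Y$, with $Y$ a complex Jacobi field. Take $(Y,Y')$ to be an eigenvector of the monodromy, with eigenvalue $e^{i\omega}$ say, for which the conserved quantity $\im(Y'\overline Y)$ is positive. Then $\Gamma$ is periodic and $\im\Gamma>0$. Start with $f_0=1$ and $g_0=0$. Since $|f_0|^2|Y|$ is constant, a circuit multiplies $f_0$ by $e^{i\alpha_0}$ with $\alpha_0$ real.

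Up to terms involving earlier coefficients, the quantities $\Phi_kY^k$, $f_kY^k/f_0$ and $g_kY^k/f_0$ are conserved, both along the sides and at reflections. So, up to such terms, a circuit multiplies $\Phi_k$ by $e^{-ik\omega}$, and multiplies $f_k$ and $g_k$ by $e^{i\alpha_0-ik\omega}$. Set the initial coefficients with $k>12$ equal to zero. Since $e^{ik\omega}\ne1$ for $1\le k\le12$, we can solve successively for the others so that a circuit acts by
\[
(\Phi,f,g)\longmapsto\big(\Phi+\ell,\ e^{i\alpha_0}f,\ e^{i\alpha_0}(g+i\alpha_1f)\big)+O(y^{13}).
\]
Here the complex number $\alpha_1$ is determined by the equation for $g_0$. If \eqref{quantization} holds, then the returning beam agrees with the initial one up to an error $O(t^{-2})$ times a Gaussian of width $t^{-1/2}$. Each derivative costs a factor $t$.

Realize the Taylor series by smooth functions, cut each beam off to a thin strip about its side, and let $v$ be the sum of the beams. Then $\|v\|\asymp t^{-1/4}$ and $\|(\Delta+t^2)v\|\ll t^{-1}\|v\|$. The function $b=\partial_\nn v$ on $\partial\Omega$ satisfies $\|\partial_s^kb\|_\partial\ll t^{k-1}\|v\|$ for $k\le2$. Let $r$ be the distance to $\partial\Omega$, and let $\chi$ be a cutoff equal to $1$ near $0$. Adding $r\chi(|t|r)b(s)$ to $v$ makes $\partial_\nn v=0$, and changes $(\Delta+t^2)v$ by $O(t^{-1/2}\|v\|)$ in norm. Normalizing $v$ gives the stated estimates.

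These estimates also hold for the large complex solutions of \eqref{quantization}, since they have $\im t=O(1/|t|)$. The Neumann Laplacian is self-adjoint, so $\im(t^2)\ll|t|^{-1/2}$. On the other hand \eqref{quantization} gives $\im(t^2)\to-2\im\alpha_1/\ell$. Hence $\alpha_1$ is real. Every step of the construction depends continuously on $(\Omega,\gamma)$.
\end{proof}

\subsection{A stationary cluster}

\begin{cor}\label{cor:cluster}
Let $\Omega$ and $P$ be as in Proposition~\ref{prop:orbits}. Let $\rho\ge0$ be smooth and vanish near $P$, and suppose that $\Omega_a\in\KK$ for $0\le a\le a_0$. There are domains $\Omega^t$, tending to $\Omega$ in $\KK$ as $t\to\infty$, such that for all large $t$ and all $a\in[0,a_0]$, the domain $\Omega^t_a$ has at least $K$ Neumann eigenvalues in $[t^2-1,t^2+1]$.
\end{cor}

\begin{proof}
Let $\chi_i\in C^\infty(S^1)$ equal $1$ near one vertex of the $i$-th polygon and vanish near all other points of $P$. Add $\sum\mu_i\chi_i$ to the support function. Since $1$ is not an eigenvalue of its monodromy, the $i$-th polygon persists for small $\mu$, and it depends only on $\mu_i$. By the first variation formula, its length has derivative $2\sin\theta>0$ at $\mu_i=0$, where $\theta$ is the angle at the chosen vertex. For every large $t$, the intermediate value theorem therefore gives $\mu_i=O(1/t)$ such that \eqref{quantization} holds for all $K$ polygons. This defines $\Omega^t$.

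Lemma~\ref{lem:beam} provides $K$ quasimodes on $\Omega^t$. Their mutual inner products tend to zero, because two of the polygons meet in finitely many points. We may assume that their supports meet $\partial\Omega^t$ only inside arcs on which $\rho=0$. These arcs also belong to the boundary of $\Omega^t_a\supset\Omega^t$, so the same functions, extended by zero, are Neumann quasimodes on every $\Omega^t_a$. On their span, which has dimension $K$, we have $\|(\Delta+t^2)v\|\ll t^{-1/2}\|v\|$. The spectral theorem gives the claim.
\end{proof}

\section{Boundary values of eigenfunctions}\label{sec:boundary}

The invariance in part (c) below is well known for a fixed domain \cite{GL,HZ}. We give a direct proof which allows the domain and the Robin parameter to vary.

\begin{lem}\label{lem:measure}
Let $\Omega_j\to\Omega$ in $\KK$, with all radii of curvature at most $R_2$. Let $u_j$ be Robin eigenfunctions on $\Omega_j$, with parameters $\tau_j\in[0,\sigma]$ and eigenvalues $h_j^{-2}\to\infty$, normalized by $\|u_j\|_\partial=1$. After passing to a subsequence, there is a probability measure $\nu$ on $\partial\Omega\times[-1,1]$ such that:
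\begin{enumerate}[(a)]
\item for every $\rho\in C^\infty(S^1)$,
\[
\int_{\partial\Omega_j}\rho\,\big(u_j^2-h_j^2(\partial_su_j)^2\big)ds\longrightarrow\int\rho\,\eta^2d\nu;
\]
\item $\lim\|u_j\|^2\le R_2\int\eta^2d\nu$;
\item the measure $\eta\,\nu$ is invariant under the billiard map of $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop the index $j$, all constants being uniform in $j$. Put $f=u|_{\partial\Omega}$, write $x\in\R^2$ for the position, and take the origin inside the domain. Integrating the divergence of $2(x\cdot\nabla u)\nabla u-x|\nabla u|^2+h^{-2}xu^2$ gives Rellich's identity
\begin{equation}\label{rellich}
2\|u\|^2=\int_{\partial\Omega}(x\cdot\nn)(f^2-h^2f_s^2)\,ds+O(h^2).
\end{equation}
Here we used the boundary condition, and integrated the term $-\tau h^2(x\cdot\ee)(f^2)_s$ by parts. In particular $\|u\|\ll1$. By elliptic regularity, $\|u\|_{H^k}\ll_kh^{-k}$ for all $k$.

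We first localize $f$ in frequency. Let $\chi(\xi)$ be a smooth function which vanishes for $|\xi|\le1+\varepsilon$ and equals a polynomial for large $|\xi|$. Near the boundary use the coordinates $(s,r)$, where $r$ is the distance to $\partial\Omega$. Set
\[
w=\chi_0(r)\,\chi(-ih\partial_s)u ,
\]
where $\chi_0$ is a cutoff equal to $1$ near $0$. Then $w$ satisfies the Robin condition. Commuting $h^2\Delta$ with the two factors gives $\|(h^2\Delta+1)w\|\ll h$. As $\tau\ge0$, Green's formula yields
\[
\|h\nabla w\|^2-\|w\|^2\le Ch\|w\| .
\]
The metric is $dr^2+(1-\kappa r)^2ds^2$ with $1-\kappa r\le1$, so
\[
\|h\nabla w\|^2\ge\iint|hw_s|^2\,ds\,dr\ge(1+\varepsilon)^2\|w\|^2 .
\]
Therefore $\|w\|+\|h\nabla w\|\ll h$, and \eqref{trace} gives
\begin{equation}\label{localized}
\|\chi(-ih\partial_s)f\|_\partial\ll h^{1/2}.
\end{equation}

Identify the boundaries by parametrizations of constant speed, and let $\nu$ be a semiclassical measure of a subsequence of the $f$'s \cite[Ch.~5]{Zworski}. By \eqref{localized}, $\nu$ is a probability measure supported in $|\xi|\le1$, and
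\begin{equation}\label{limit}
\ip{Qf}f\longrightarrow\int q\,d\nu
\end{equation}
for every polynomial $Q$ in $-ih\partial_s$ whose coefficients converge in $C^\infty$, where $q(s,\xi)$ is the limiting symbol. Since $\eta^2=1-\xi^2$, this gives (a). Together with \eqref{rellich} and $0\le x\cdot\nn\le2R_2$, it also gives (b).

For (c), describe the oriented line through $x$ with unit direction $\omega$ by the coordinates $(\omega_1,\omega_2,x_1\omega_2-x_2\omega_1)$, and let $F$ be a monomial in them. Let $\mathsf F$ be the corresponding product, in any order, of the operators
\[
-ih\partial_1,\qquad-ih\partial_2,\qquad-ih(x_1\partial_2-x_2\partial_1).
\]
These commute with $\Delta$, so $u$ and $\mathsf Fu$ solve the same Helmholtz equation. By Green's formula,
\begin{equation}\label{green}
\int_{\partial\Omega}f\cdot(-ih)(\partial_\nn+\tau)\mathsf Fu\,ds=0 .
\end{equation}
Use $(h^2\Delta+1)u=0$ to eliminate normal derivatives of order two and higher, and then use $h\partial_\nn u=-h\tau f$. This turns \eqref{green} into $\ip{Qf}f=0$, with $Q$ as in \eqref{limit}. In the limiting symbol, the square of the normal frequency is replaced by $1-\xi^2$ and its odd powers drop out. Thus for $|\xi|\le1$,
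\[
q(s,\xi)=\tfrac12\eta\,\big(F(\ell_-(s,\xi))-F(\ell_+(s,\xi))\big),
\]
where $\ell_\pm(s,\xi)$ is the line through the boundary point $s$ with direction $\xi\ee\mp\eta\nn$.

By \eqref{limit} and the Stone-Weierstrass theorem, $\eta\,\nu$ has the same push-forward under $\ell_+$ as under $\ell_-$. Since $\ell_+=\ell_-\circ\beta$ and $\ell_-$ is continuous and injective, (c) follows.
\end{proof}

\section{Generic convex domains: Proof of Theorem~\ref{thm:generic}}\label{sec:generic}

Each eigenvalue depends continuously on the domain, so the sets
\[
\mathcal F(\sigma,D)=\{\Omega\in\KK:\ d_n(\sigma)\le D\text{ for all }n\}
\]
are closed. Since $d_n(\sigma)$ increases with $\sigma$, a domain whose gaps are bounded for some $\sigma>0$ lies in $\mathcal F(1/k,k)$ for some integer $k$. By Baire's theorem, it suffices to show that each $\mathcal F(\sigma,D)$ has empty interior.

Suppose that $\mathcal F(\sigma,D)$ contains a nonempty open set $\mathcal U$. Shrinking $\mathcal U$, we may assume that the radii of curvature of its members lie in a fixed interval $[R_1,R_2]$. Put $c=R_1/(3R_2^2)$, and choose $\delta\in(0,1)$ and an integer $K$ with
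\begin{equation}\label{choices}
\frac{\delta^2D}\sigma\le\frac c2,\qquad K>\frac{4R_2(D+2)}c .
\end{equation}
Let $\Omega\in\mathcal U$ and $P$ be given by Proposition~\ref{prop:orbits}.

\subsection{The deformation}
On the compact set $\{\eta\ge\delta\}$, consider the largest of the distances to $P$ from the base points of $\beta^{-1}z$, $z$ and $\beta z$. By \eqref{triples} it has a positive minimum. Choose a smooth $\rho$ with $0\le\rho\le1$, which vanishes near $P$ and equals $1$ at distances greater than half of this minimum. By continuity there is $a_0>0$ such that for $0\le a\le a_0$ we have $\Omega_a\in\mathcal U$, and in $\Omega_a$,
\begin{equation}\label{control}
\eta(z)\ge\delta\quad\Longrightarrow\quad\max_{|k|\le1}\rho(\beta^kz)=1 .
\end{equation}
Here $\rho$ is evaluated at the base point. Let $\Omega^t_a$ be the domains of Corollary~\ref{cor:cluster}. For large $t$ they all lie in $\mathcal U$.

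\begin{lem}\label{lem:speed}
Let $u$ be a Robin eigenfunction on $\Omega^t_a$, with $a\in[0,a_0]$, parameter $\tau\in[0,\sigma]$ and eigenvalue $\lambda$. If $t$ and $\lambda$ are sufficiently large, then the integral in \eqref{hadamard} satisfies
\[
I(u)\ge c\|u\|^2-\delta^2\|u\|_\partial^2 .
\]
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples $u_j$ with $t_j\to\infty$, $\lambda_j\to\infty$, $a_j\to a$ and $\|u_j\|_\partial=1$. Their domains tend to $\Omega_a$. Let $\nu$ be given by Lemma~\ref{lem:measure}. By \eqref{control} and \eqref{angles},
\[
\sum_{|k|\le1}(\rho\eta)(\beta^kz)\ge\frac{R_1}{R_2}\,\eta(z)\qquad\text{whenever }\eta(z)\ge\delta .
\]
Integrating against the invariant measure $\eta\,\nu$ gives
\[
3\int\rho\,\eta^2d\nu\ge\frac{R_1}{R_2}\Big(\int\eta^2d\nu-\delta^2\Big).
\]
By parts (a) and (b) of Lemma~\ref{lem:measure}, $\lim I(u_j)\ge c\lim\|u_j\|^2-\delta^2/3$. This contradicts $I(u_j)<c\|u_j\|^2-\delta^2$.
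\end{proof}

\subsection{Counting eigenvalues}
Take $t$ large and write $\lambda_n(a,\tau)$ for the eigenvalues of $\Omega^t_a$. Let
\[
\mathcal A_n=\{a\in[0,a_0]:\ |\lambda_n(a,0)-t^2|\le1\}.
\]
By Corollary~\ref{cor:cluster},
\begin{equation}\label{filled}
\sum_n\meas(\mathcal A_n)\ge Ka_0 .
\end{equation}

Suppose that $\mathcal A_n$ is nonempty. The domains $\Omega^t_a$ are uniformly bi-Lipschitz equivalent, so $\lambda_n(a,\tau)\ge\lambda_n(a,0)\gg t^2$ for all $a$ and $\tau$, and Lemma~\ref{lem:speed} applies. Let $b_n(a,\tau)$ be the maximum of $\|u\|_\partial^2$ over the eigenfunctions for $\lambda_n(a,\tau)$ with $\|u\|=1$. This function is upper semicontinuous, hence measurable. By \eqref{hadamard},
\[
\partial_a\log\lambda_n(a,\tau)\le-c+\delta^2b_n(a,\tau)\qquad\text{almost everywhere}.
\]
Since $\Omega^t_a\in\mathcal F(\sigma,D)$, \eqref{variational} gives $\int_0^\sigma b_n(a,\tau)\,d\tau\le D$ for every $a$. By \eqref{choices}, the Lipschitz function
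\[
G_n(a)=\frac1\sigma\int_0^\sigma\log\lambda_n(a,\tau)\,d\tau
\]
therefore satisfies $G_n'\le-c/2$ almost everywhere. For $a\in\mathcal A_n$ we have
\begin{equation}\label{window}
\log(t^2-1)\le G_n(a)\le\log(t^2+1+D).
\end{equation}
This interval has length at most $2(D+2)/t^2$, so
\begin{equation}\label{time}
\meas(\mathcal A_n)\le\frac{4(D+2)}{ct^2}.
\end{equation}

It remains to count the $n$ for which $\mathcal A_n$ is nonempty. As $G_n$ is decreasing, \eqref{window} implies
\[
\lambda_n(0,0)\ge t^2-1-D,\qquad\lambda_n(a_0,0)\le t^2+1+D .
\]
By the min-max principle, the Neumann eigenvalues of $\Omega^t_a$ and $\Omega_a$ agree up to a factor $1+o(1)$ as $t\to\infty$, uniformly in $n$. We may thus apply \eqref{weyl} to the two fixed domains $\Omega$ and $\Omega_{a_0}$. The number of such $n$ is at most
\[
\frac{\area(\Omega_{a_0})-\area(\Omega)}{4\pi}\,t^2+o(t^2)\le R_2a_0t^2
\]
for large $t$, because $\partial_a\area(\Omega_a)=\int\rho\,ds\le2\pi R_2$. Combining this with \eqref{filled} and \eqref{time} gives
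\[
K\le\frac{4R_2(D+2)}c ,
\]
contrary to \eqref{choices}. This proves Theorem~\ref{thm:generic}. \qed

\end{document}
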